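\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{\bf Sharp regularity and local smoothing\\ for a class of second order spde's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We consider spde's of second order in time, in any dimension, with an arbitrary power $k>0$ of the Laplacian, Lipschitz coefficients and spatially homogeneous noise. Dalang and Sanz-Sol\'e (2005) gave sufficient conditions for the solution to take values in a Sobolev space and to be H\"older continuous in time. We obtain necessary and sufficient conditions for the nonlinear equation, for every covariance, critical exponents included. For $k>1$ we show that the same conditions characterize a stronger property: locally in space, and at all times, the solution has $(k-1)/2$ additional derivatives. For Riesz kernels, smooth coefficients and $d<\max(2k,3k-1)$, we also determine the exact joint H\"older exponents.

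\section{Introduction}

The regularity of a linear spde with additive homogeneous noise can be read off from the spectral measure of the noise. One usually expects the same regularity when the noise is multiplicative. For dispersive equations with square integrable solutions, we shall see that this is right for global norms, but that locally the solution is smoother.

The equations studied here are
\begin{equation}\label{spde}
\begin{aligned}
&\big(\partial_t^2+(-\Delta)^k\big)u(t,x)=\sigma(u(t,x))\dot F(t,x)+b(u(t,x)),\\
&u(0)=v_0,\qquad \partial_tu(0)=\tilde v_0,
\end{aligned}
\end{equation}
on $[0,T]\times\R^d$, with $d\ge1$ and $k>0$. The functions $\sigma$ and $b$ are Lipschitz and vanish at $0$. The Gaussian noise $\dot F$ is white in time, and its spatial covariance is a non-negative, non-negative definite tempered measure $\Gamma\ne0$. We set $e_\eta(x)=e^{i\eta\cdot x}$ and define the spectral measure $\mu$ by $\Gamma=\int e_\eta\,\mu(d\eta)$. For $\alpha\in[0,k[$, consider the conditions
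\[
(D_\alpha)\quad\int_{\R^d}\frac{\mu(d\eta)}{(1+|\eta|^2)^{k-\alpha}}<\infty,
\qquad\qquad
(D'_\alpha)\quad\sup_{R\ge1}\frac{\mu(B_R)}{R^{2(k-\alpha)}}<\infty,
\]
where $B_R=\{|\eta|\le R\}$. The second is slightly weaker than the first. We assume $(D_0)$ throughout, and write $H^s$ for the Sobolev space $H^s_2(\R^d)$.

Solutions with values in $L^2(\R^d)$ were constructed by Dalang and Mueller \cite{DM}. Dalang and Sanz-Sol\'e \cite[Theorems 5--7]{DS} proved that, under $(D_\alpha)$ and for suitable initial data, $u(t)\in H^\alpha$ for each $t$, and that $u$ is $\theta$-H\"older continuous in $H^a$ if $a\ge0$, $a+k\theta<\alpha$ and $\theta<1/2$. For the Riesz kernel $\Gamma(dx)=|x|^{-\beta}dx$ they removed the restriction $\theta<1/2$. They also showed by a Gaussian example that the exponent cannot be exceeded, leaving the critical value undecided. Continuity in $x$ then comes from the Sobolev imbedding, with any exponent below $k-(\beta+d)/2$.

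Much of the later work concerns the wave equation, $k=1$. Optimal H\"older exponents are known for $d=3$ \cite{DS2,HHN}, and in every dimension for affine coefficients \cite{CD}. For additive noise, Khoshnevisan and Sanz-Sol\'e \cite{KS} found necessary and sufficient conditions for H\"older continuity when the spatial operator generates a L\'evy process; see also \cite{CLX} for linear fractional equations. The necessity results of \cite{KS} concern Gaussian solutions.

Our main result, Theorem \ref{main}, gives necessary and sufficient conditions for (\ref{spde}) itself. Set
\[
\kappa=\tfrac12\max(k-1,0).
\]
Let $\alpha\in\,]0,k[$, $\theta\in\,]0,1[$ and $(v_0,\tilde v_0)\in H^{\alpha+\kappa}\times H^{\alpha+\kappa-k}$, and exclude the trivial case in which $\sigma(u)\equiv0$. Then each of the four events below has probability zero or one, and
\begin{align*}
(D_\alpha)&\iff u\in C([0,T];H^\alpha)\text{ a.s.}\iff u\in C([0,T];H_\loc^{\alpha+\kappa})\text{ a.s.},\\
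(D'_\alpha)&\iff u\in C^\theta([0,T];H^{\alpha-k\theta})\text{ a.s.}\iff u\in C^\theta([0,T];H_\loc^{\alpha+\kappa-k\theta})\text{ a.s.}
\end{align*}
There is no restriction on $d$, $k$ or $\Gamma$, and the coefficients are merely Lipschitz.

The reason for the gain $\kappa$ is that the noise acts only where $\sigma(u)$ is present, while a wave of frequency $N$ leaves a bounded region in a time of order $N^{1-k}$. This mechanism also underlies Kato's smoothing effect \cite{CS,KPV}. That effect holds after integration in time, as does its extension to linear multiplicative noise by Zhang \cite{Zh}. Here the gain holds at all times simultaneously. Combining deterministic smoothing estimates with the It\^o isometry is a familiar idea for additive noise \cite{dBD}, but it does not apply directly to a time-dependent integrand such as $\sigma(u)$. We reduce to Kato's estimate when $\alpha>k/2$, and use a fixed-time estimate based on the positivity of $\Gamma$ in the remaining range.

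Theorem \ref{point} concerns pointwise regularity for Riesz kernels. With smooth coefficients and data, and $d<\max(2k,3k-1)$, the exact exponent in space is
\[
\gamma^*=k+\kappa-\beta/2,
\]
and the exact H\"older exponent in time is $\min(1,\gamma^*/k)$. For the plate equation, $k=2$, in dimensions $d\le4$, this replaces $(4-\beta-d)/2$ by $(5-\beta)/2$. For Lipschitz coefficients we obtain joint H\"older continuity whenever $d<2k$, with an exponent that we prove optimal in part of this range. We do not determine the pointwise exponent in the remaining cases.

Section 2 contains the estimates on the increasing process of the stochastic integral. In Section 3 we derive path properties from them and prove that these are optimal. Section 4 applies the results to (\ref{spde}).

\section{The stochastic integral in global and local Sobolev norms}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $m(D)$ for the Fourier multiplier with symbol $m$. The \emph{spectrum} of $f$ is the support of $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$. Let $\omega(\xi)=|\xi|^k$ and $G(t)=\sin(t\omega(D))/\omega(D)$.

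The letter $N$, and $L$ when it is a summation index, range over $1,2,4,\dots$ Fix a smooth radial function $\phi$ that equals $1$ on $B_{1/2}$, vanishes outside $B_2$, and is strictly decreasing in between. Set $\psi(\xi)=\phi(\xi)-\phi(2\xi)$, $P_1=\phi(D)$ and $P_N=\psi(D/N)$ for $N\ge2$. Then $\sum_NP_N$ is the identity, and $\psi>0$ exactly on $\{1/4<|\xi|<2\}$.

The stochastic integral of \cite{DM} is an It\^o integral with respect to a cylindrical Wiener process \cite{DQ}. Let $Z$ be a predictable $L^2$-valued process, and let $A(s)$ be deterministic operators from $L^2$ to a Hilbert space. The martingale $\int_0^tA(s)(Z(s)F(ds))$ has the increasing process
\begin{equation}\label{iso}
\int_0^tds\int\mu(d\eta)\,\|A(s)(e_\eta Z(s))\|^2,
\end{equation}
which controls its moments by Burkholder's inequality.

We use a known consequence of $\Gamma\ge0$ (compare \cite[Example 1]{DS}). Choose a non-zero $g\in C_0^\infty(B_1)$ with $g\ge0$ and $\hat g\ge0$. Written as an integral against $\Gamma$, the quantity $\int g((\eta-\xi)/R)\mu(d\eta)$ is seen to be largest at $\xi=0$. A covering argument then gives, for $c\ge1$ and $R>0$,
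\begin{equation}\label{trans}
\sup_\xi\mu(\xi+B_{cR})\le Cc^d\mu(B_R).
\end{equation}
In particular, $\mu(B_1)>0$. By Plancherel's theorem, if $m$ is supported in a ball of radius $cR$, then
\begin{equation}\label{basic}
\int\|m(D)(e_\eta f)\|_2^2\,\mu(d\eta)\le Cc^d\|m\|_\infty^2\,\mu(B_R)\|f\|_2^2 .
\end{equation}

Fix $\alpha\in\,]0,k[$ and put $w_N=N^{2(\alpha-k)}\mu(B_N)$. Condition $(D_\alpha)$ says that $\sum w_N<\infty$, and $(D'_\alpha)$ says that $\sup w_N<\infty$.

Let $\chi_0$ be a strictly positive Schwartz function with spectrum in $B_1$. One is obtained by convolving a non-zero, non-negative Schwartz function with spectrum in $B_1$ with a Gaussian. We treat two cases together:
\[
\begin{array}{llll}
\text{the \emph{global case}:}&\chi=1,&\nu=0,&\HH^s=H^s;\\[1mm]
\text{the \emph{local case}:}&\chi=\chi_0,&\nu=\kappa,&\HH^s=H^{s+\kappa}_\loc.
\end{array}
\]
Let $|z|_\vt$ be the norm of $C^\vt([0,T];L^2)$, so that $|z|_0$ is the supremum norm. Every $\vt\in\,]1/2,1[$ is called \emph{admissible}. The value $\vt=0$ is called admissible if $\nu=0$ or if $2\alpha<\min(k+1,2k-1)$.

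\begin{theorem}\label{est}
For $N\ge2$, let $A_N(\tau)$ be either $N^{\alpha+\nu}\chi P_NG(\tau)$ or $N^{\alpha+\nu-k}\chi P_NG'(\tau)$, and set
\[
Q_N(z,\eta)=\int_0^T\|A_N(\tau)(e_\eta z(\tau))\|_2^2\,d\tau .
\]
If $\vt$ is admissible, there are $\ve\in\,]0,k-\alpha[$ and $C<\infty$ such that
\begin{equation}\label{Q}
\int Q_N(z,\eta)\,\mu(d\eta)\le C\bar w_N|z|_\vt^2,\qquad
\sup_\eta Q_N(z,\eta)\le CN^{-2\ve}|z|_\vt^2,
\end{equation}
where $\bar w_N=\sum_{L\le N}(L/N)^{2\ve}w_L$.
\end{theorem}

Observe that $A_N(\tau)$ is a sum of two operators of the form $N^{\alpha+\nu-k}\chi S_N(\tau)$. Here $S_N(\tau)=m(D/N)e^{\pm i\tau\omega(D)}$, and $m$ is a fixed smooth function supported in $\{1/4\le|\xi|\le2\}$. We need the following improvement of (\ref{basic}).

\begin{prop}\label{packet}
Let $k>1$, $\tau>0$ and $L=\max(1,N^{2-k}/\tau)$. Then, for $f\in L^2$,
\[
\int\|\chi_0S_N(\tau)(e_\eta f)\|_2^2\,\mu(d\eta)\le C\mu(B_{L\wedge N})\|f\|_2^2 .
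\]
\end{prop}

\begin{proof}
We take the minus sign in $S_N$; the other is symmetric. By (\ref{trans}) and (\ref{basic}), we may assume $L\le cN$ with $c$ small. Choose $\zeta\in C_0^\infty$ with $\sum_{j\in\mathbb Z^d}\zeta(\cdot-j)=1$. Keep only those $j$ for which $\zeta(\xi/L-j)m(\xi/N)\not\equiv0$. For these, $|Lj|$ is comparable to $N$. Set
\begin{gather*}
\ell=\tau N^{k-2}L\ge1,\qquad y_j=\tau\nabla\omega(Lj),\\
m_j(\xi)=\zeta(\xi/L-j)\,m(\xi/N)\,e^{-i\tau\omega(\xi)+iy_j\cdot\xi}.
\end{gather*}
On the support of $m_j$, all derivatives of positive order of the phase are $O(\ell)$. Hence $|\partial^nm_j|\le C_n\ell^{|n|}$ for every multi-index $n$. Moreover, $\nabla\omega$ is a diffeomorphism of $\R^d\setminus\{0\}$, homogeneous of degree $k-1$, so that
\begin{equation}\label{sep}
|y_j-y_{j'}|\ge c'\ell\,|j-j'|.
\end{equation}

We have $S_N(\tau)g=\sum_jm_j(D)[g(\cdot-y_j)]$. Since $L\ge1$, the spectra of the summands still have bounded overlap after multiplication by $\chi_0$. Thus
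\[
\|\chi_0S_N(\tau)(e_\eta f)\|_2^2\le C\sum_j\|\chi_0m_j(D)(e_\eta f(\cdot-y_j))\|_2^2.
\]
Let $W(x)=(1+|x|^2/\ell^2)^d$. As $W$ is a polynomial, Leibniz's formula gives the finite expansion
\[
m_j(D)g=\sum_n\frac{(-i)^{|n|}}{n!}\,(\partial^nW)\cdot(\partial^nm_j)(D)(g/W).
\]
Also $\|\chi_0\partial^nW\|_\infty\le C\ell^{-|n|}$. We apply (\ref{basic}) to each $\partial^nm_j$, whose support has diameter $O(L)$. This bounds the integral in the statement by
\[
C\mu(B_L)\int|f(y)|^2\sum_jW(y+y_j)^{-2}\,dy .
\]
The sum is bounded uniformly in $y$, by (\ref{sep}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
\emph{Step 1: $\nu=0$.} By (\ref{basic}), for every $\tau$,
\begin{equation}\label{nu0}
\int\|A_N(\tau)(e_\eta f)\|_2^2\,\mu(d\eta)\le Cw_N\|f\|_2^2.
\end{equation}
The operator norm of $A_N(\tau)$ is at most $CN^{\alpha-k}$. Both estimates follow.

\emph{Step 2: $\nu>0$ and $\vt>1/2$.} Kato's estimate \cite{CS,KPV} reads
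\begin{equation}\label{kato}
\int_\R\|\chi_0S_N(\tau)g\|_2^2\,d\tau\le CN^{1-k}\|m(D/N)g\|_2^2 .
\end{equation}
We recall its proof. Split $\hat g$ into $2d$ pieces, on each of which $\pm\xi_i\ge cN$ for some $i$. There $\omega$ is monotone in $\xi_i$ and $|\partial_i\omega|\ge cN^{k-1}$. For fixed $x_i$, take $\omega$ as a variable in place of $\xi_i$, and apply Plancherel's theorem in $\tau$ and the other coordinates $x'$. Then integrate in $x_i$ against $\sup_{x'}\chi_0^2$.

Extend $z$ to an even $2T$-periodic function, with Fourier coefficients $z_n\in L^2$. Bernstein's theorem on absolutely convergent Fourier series rests on Parseval's identity, and so holds in Hilbert spaces. It gives $\sum_n\|z_n\|_2\le C|z|_\vt$. By Minkowski's inequality, it therefore suffices to treat a constant function $z\equiv f$. In that case (\ref{kato}) gives
\[
Q_N(f,\eta)\le CN^{2(\alpha-k)}\|1_{B_{2N}}(D)(e_\eta f)\|_2^2,
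\]
and we conclude by (\ref{basic}).

\emph{Step 3: $\nu>0$ and $\vt=0$.} Take $2\ve=\min(k+1,2k-1)-2\alpha$. The squared operator norm of $A_N(\tau)$ is at most $CN^{2\alpha-k-1}\le CN^{-2\ve}$, which proves the second estimate. For $R\ge1$, the number $L$ of Proposition \ref{packet} exceeds $R$ only if $\tau<N^{2-k}/R$. Hence
\begin{align*}
\int Q_N(z,\eta)\mu(d\eta)&\le CN^{2\alpha-k-1}\Big(\mu(B_1)+\sum_{L\le N}\frac{N^{2-k}}{L}\mu(B_L)\Big)|z|_0^2\\
&=C\Big(N^{2\alpha-k-1}w_1+\sum_{L\le N}(L/N)^{2k-1-2\alpha}w_L\Big)|z|_0^2\le C\bar w_N|z|_0^2.\qedhere
\end{align*}
\end{proof}

\section{Sample paths of the stochastic convolution}

In this section $Z$ is predictable, $\sup_tE\|Z(t)\|_2^q<\infty$ for all $q<\infty$, and
\[
I(t)=\int_0^tG(t-s)(Z(s)F(ds)).
\]
We first prove regularity of the paths of $I$, and then show that it cannot be improved.

\subsection{Continuity at the critical exponents}

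Let $\XX^s=C([0,T];H^s)\cap C^1([0,T];H^{s-k})$. By interpolation,
\begin{equation}\label{interp}
\XX^s\subset C^\theta([0,T];H^{s-k\theta}),\qquad0\le\theta<1 .
\end{equation}
We begin with a standard use of the group property.

\begin{prop}\label{group}
Assume $(D_a)$ for some $a\in[0,k[$. Then $I\in\XX^a$, its norm has moments of all orders, and $\partial_tI(t)=\int_0^tG'(t-s)(Z(s)F(ds))$.
\end{prop}

\begin{proof}
Summing (\ref{basic}) over dyadic scales gives $\int\|e_\eta f\|^2_{H^{a-k}}\mu(d\eta)\le C\|f\|_2^2$. Consider the martingales
\[
Y_1(t)=\int_0^tG'(s)(Z(s)F(ds)),\qquad Y_2(t)=\int_0^tG(s)(Z(s)F(ds)).
\]
By Burkholder's inequality and Kolmogorov's criterion, they are $\frac13$-H\"older continuous in $H^{a-k}$ and $H^a$ respectively, with moments of all orders. The addition formula for the sine gives
\begin{equation}\label{rep}
I=GY_1-G'Y_2,\qquad\partial_tI=G'Y_1-G''Y_2 .
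\end{equation}
The second identity follows from the first because $G\,dY_1-G'\,dY_2=0$. The assertions follow from (\ref{rep}).
\end{proof}

Kolmogorov's criterion does not reach critical exponents. We show instead that the squared norm of each dyadic block is concentrated around its increasing process.

\begin{theorem}\label{upper}
Let $\vt$ be admissible, and assume that, for some $a>0$, the norm of $Z$ in $C^\vt([0,T];H^a)$ has moments of all orders.
\begin{itemize}
\item[(a)] Under $(D_\alpha)$, $I\in C([0,T];\HH^\alpha)$ a.s.
\item[(b)] Under $(D'_\alpha)$, $I\in C^\theta([0,T];\HH^{\alpha-k\theta})$ a.s., for every $\theta\in\,]0,1[$.
\end{itemize}
The corresponding norms have moments of all orders. In the local case, these are the norms of $\varphi I$ for $\varphi\in C_0^\infty(\R^d)$.
\end{theorem}

\begin{proof}
Under either condition, $\sup\bar w_N<\infty$. Set
\[
U_N(t)=N^{\alpha+\nu}\big(\|\chi P_NI(t)\|_2+N^{-k}\|\chi P_N\partial_tI(t)\|_2\big).
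\]
Below, $\Xi$ denotes random variables that have moments of all orders and do not depend on $N$ or $t$.

\emph{Step 1.} Fix $t$ and $N\ge2$. Let $L=N^{\ve/d}$ and $Z'=\phi(D/L)Z$. We have $|Z-Z'|_\vt\le L^{-a}\Xi$. By Theorem \ref{est} and Burkholder's inequality, the contribution of $Z-Z'$ to $U_N(t)$ is at most $C_qL^{-a}$ in $L^q(\Omega)$.

For the rest, put $z(\tau)=Z'((t-\tau)_+)$ and
\[
X_r=\int_0^rA_N(t-s)(Z'(s)F(ds)),\qquad r\le t .
\]
The moments of $\|X_t\|_2$ are bounded uniformly in $N$ and $t$. It\^o's formula and (\ref{Q}) give $\|X_t\|_2^2\le C\bar w_N|Z|_\vt^2+2M_t$, where $M$ is a martingale with
\[
\langle M\rangle_t=\int\mu(d\eta)\int_0^t\big|\langle X_s,A_N(t-s)(e_\eta Z'(s))\rangle\big|^2ds .
\]
The second entry of this inner product has its spectrum in $\eta+B_{3L}$. Tile the frequency space by cubes of side $L$, and let $\Pi_j$ be the corresponding orthogonal projections. By (\ref{trans}), the set of $\eta$ for which $\eta+B_{3L}$ meets a given cube has $\mu$-measure at most $CL^d$. Therefore
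\[
\langle M\rangle_t\le CL^d\,\sup_\eta Q_N(z,\eta)\,\sum_j\sup_{s\le t}\|\Pi_jX_s\|_2^2 .
\]
Doob's inequality for $\ell^2$-valued functions \cite[Section 3.2]{HNVW} states that, for $f_j\ge0$ and $1<q<\infty$,
\[
E\Big(\sum_j\sup_sE(f_j|\mathcal F_s)^2\Big)^{q/2}\le C_q\,E\Big(\sum_jf_j^2\Big)^{q/2}.
\]
We apply it to $f_j=\|\Pi_jX_t\|_2$, for which $\sum f_j^2=\|X_t\|_2^2$. With the second estimate in (\ref{Q}), this yields
\[
\|M_t\|_{L^q(\Omega)}\le C_qL^{d/2}N^{-\ve}=C_qN^{-\ve/2}.
\]
We have shown that, for some $c>0$ independent of $q$,
\begin{equation}\label{conc}
U_N(t)^2\le C\bar w_N|Z|_\vt^2+R_N(t),\qquad\sup_t\|R_N(t)\|_{L^q(\Omega)}\le C_qN^{-c}.
\end{equation}

\emph{Step 2.} By (\ref{rep}) with $a=0$, the function $U_N$ is $\frac13$-H\"older continuous with constant $N^K\Xi$, for some fixed $K$. Apply (\ref{conc}) on a grid of mesh $N^{-3(K+c)}$. The maximum of $|R_N|$ over this grid is at most $C_qN^{3(K+c)/q-c}$ in $L^q(\Omega)$. Taking $q$ large and summing over $N$, we obtain
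\begin{equation}\label{unif}
\sup_{t\le T}U_N(t)^2\le\Xi\,(\bar w_N+N^{-c/2})\quad\text{for all }N.
\end{equation}
The case $N=1$ is covered by Proposition \ref{group}.

\emph{Step 3.} Since $\chi$ has its spectrum in $B_1$, we have $\|\chi v\|_{H^s}^2\le C\sum_NN^{2s}\|\chi P_Nv\|_2^2$ for every real $s$. Under $(D_\alpha)$, $\sum\bar w_N<\infty$. Then (\ref{unif}) shows that $\sum_N\chi P_NI(t)$ converges in $H^{\alpha+\nu}$, uniformly in $t$. Under $(D'_\alpha)$, it gives
\[
\|\chi(I(t+h)-I(t))\|^2_{H^{\alpha+\nu-k\theta}}\le\Xi\sum_NN^{-2k\theta}\min(1,hN^k)^2\le C\,\Xi\,h^{2\theta}.
\]
In the local case, it remains to write $\varphi I=(\varphi/\chi_0)\chi_0I$.
\end{proof}

\subsection{Necessity of the conditions}

\begin{theorem}\label{lower}
Let $\vt$ be admissible. Assume that $Z$ has continuous paths in $L^2$ and $E|Z|_0^2<\infty$. If $\vt>0$, assume also that $E|Z|^2_{\vt'}<\infty$ for some $\vt'>\vt$. Then the following hold a.s.\ on the event $\{Z\not\equiv0\}$.
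\begin{itemize}
\item[(a)] If $(D_\alpha)$ fails, then $I\notin L^2([0,T];\HH^\alpha)$.
\item[(b)] If $(D'_\alpha)$ fails, then $I\notin C^\theta([0,T];\HH^{\alpha-k\theta})$, for every $\theta\in\,]0,1[$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\varphi=1$ in the global case, and let $\varphi\in C_0^\infty$ be real in the local case. Then $|\varphi|\le C\chi$. Extend $G$ and $I$ by zero to negative times, and set
\begin{align*}
\tilde A_N(\tau)&=N^{\alpha+\nu}\varphi P_N\big(G(\tau)-G(\tau-N^{-k})\big),\\
\Delta_N(t)&=N^{\alpha+\nu}\varphi P_N\big(I(t)-I(t-N^{-k})\big)=\int_0^t\tilde A_N(t-s)(Z(s)F(ds)).
\end{align*}
Let $\lambda_N>0$ satisfy $2^{-\ve}\le\lambda_{2N}/\lambda_N\le2^\ve$ and $S_n:=\sum_{N\le n}\lambda_Nw_N\to\infty$. We claim that, for each $t\in\,]0,T]$,
\begin{equation}\label{div}
\sum_N\lambda_N\|\Delta_N(t)\|_2^2=\infty\quad\text{a.s. on }\{\varphi Z(t)\ne0\}.
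\end{equation}

\emph{Step 1.} For $0<\delta<t$, let $c_\delta=\delta$ if $\nu=0$ and $c_\delta=1$ if $\nu>0$. Define seminorms by
\[
V_{n,\delta}(z)^2=\frac1{c_\delta S_n}\sum_{2\le N\le n}\lambda_N\int_0^\delta d\tau\int\mu(d\eta)\,\|\tilde A_N(\tau)(e_\eta z(\tau))\|_2^2 .
\]
We have $\sum_{N\le n}\lambda_N\bar w_N\le CS_n$. Hence Theorem \ref{est}, or (\ref{nu0}) if $\nu=0$, gives
\begin{equation}\label{Vup}
V_{n,\delta}(z)\le C|z|_\vt .
\end{equation}
We show that for a constant function $z\equiv f$,
\begin{equation}\label{Vlow}
V(f):=\liminf_{\delta\to0}\liminf_{n\to\infty}V_{n,\delta}(f)>0\quad\text{if }\varphi f\ne0 .
\end{equation}
Here $\delta$ runs along a fixed sequence. Since $\lambda_NN^{2(\alpha-k)}$ decreases geometrically,
\[
S_n\le C+C\sum_{2\le N\le n}\lambda_NN^{2(\alpha-k)}\mu(B_N\setminus B_{N/2}).
\]
It is therefore enough to find $c(f)>0$ such that, for small $\delta$, $N\ge N(f,\delta)$ and $N/2<|\eta|\le N$,
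\begin{equation}\label{one}
\int_0^\delta\|\tilde A_N(\tau)(e_\eta f)\|_2^2\,d\tau\ge c(f)\,c_\delta N^{2(\alpha-k)} .
\end{equation}
For $\tau\ge N^{-k}$, the norm in (\ref{one}) equals $N^{\alpha+\nu-k}\|\varphi\,g(\tau,\eta+D)f\|_2$, where
\[
g(\tau,\xi)=\tilde\psi(\xi/N)\cos\big((\tau-N^{-k}/2)\omega(\xi)\big),\qquad\tilde\psi=2\psi\,\frac{\sin(\omega/2)}{\omega}.
\]
The function $\tilde\psi$ is bounded below by a positive constant near $\{1/2\le|\xi|\le1\}$. On the support of $g$, the integral of the squared cosine over $[N^{-k},\tau_0]$ is $\tau_0/2+O(N^{-k})$. In the global case, (\ref{one}) follows by Plancherel's theorem, with $\tau_0=\delta$.

In the local case, take $\tau_0=\rho N^{-2\kappa}$, and note that $\tau_0N^k\to\infty$. For $N^{-k}\le\tau\le\tau_0$ we have $|\nabla_\xi g|\le C(\rho+1/N)$, so that
\[
\|g(\tau,\eta+D)f-g(\tau,\eta)f\|_2\le C\big\|\min\big(1,(\rho+1/N)|\xi|\big)\hat f\big\|_2 .
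\]
The right-hand side tends to $0$ with $\rho+1/N$. For $\rho\le\rho(f)$ and large $N$, it follows that
\[
\int_{N^{-k}}^{\tau_0}\|\varphi\,g(\tau,\eta+D)f\|_2^2\,d\tau\ge c\rho N^{-2\kappa}\|\varphi f\|_2^2 .
\]
We obtain (\ref{one}) by choosing $\rho=\rho(f)$ if $\kappa>0$, and $\rho=\delta$ if $\kappa=0$.

\emph{Step 2.} Let $Y$ be a centered Gaussian vector in a Hilbert space, with $E\|Y\|^2=v^2>0$. Diagonalizing its covariance shows that $Ee^{-s\|Y\|^2}\le(1+2sv^2)^{-1/2}$ for $s>0$. Anderson's inequality and the choice $s=(rv)^{-2}$ then give
\begin{equation}\label{small}
\sup_yP(\|y+Y\|\le rv)\le2r,\qquad r>0.
\end{equation}

Consider the $\ell^2(L^2)$-valued variable $X_n=S_n^{-1/2}(\lambda_N^{1/2}\Delta_N(t))_{2\le N\le n}$. We freeze the integrand at time $t-\delta$ and write $c_\delta^{-1/2}X_n=Y'+Y+Y''$. Here $Y'$ is the integral over $[0,t-\delta]$, while $Y$ and $Y''$ are the integrals over $[t-\delta,t]$ with $Z(s)$ replaced by $Z(t-\delta)$ and by $Z(s)-Z(t-\delta)$, respectively.

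Given $\mathcal F_{t-\delta}$, the vector $Y'$ is constant, and $Y$ is centered Gaussian with $v=V_{n,\delta}(Z(t-\delta))$. By (\ref{Vup}) and the assumptions on $Z$, both $Y''$ and $V_{n,\delta}(Z(t))-V_{n,\delta}(Z(t-\delta))$ tend to $0$ in mean square as $\delta\to0$, uniformly in $n$. Hence (\ref{small}) gives, for $c,r>0$,
\[
\limsup_{\delta\to0}\,\sup_n\,P\big(c_\delta^{-1/2}\|X_n\|\le rc,\ V_{n,\delta}(Z(t))>2c\big)\le4r .
\]
Fatou's lemma, applied in $n$ and in $\delta$, shows that $P(X_n\to0,\ V(Z(t))>3c)\le4r$. Let $r\to0$ and then $c\to0$. Convergence of the series in (\ref{div}) implies $X_n\to0$, so (\ref{div}) follows from (\ref{Vlow}).

\emph{Step 3.} In the local case, choose $\tilde\varphi\in C_0^\infty$ equal to $1$ near the support of $\varphi$. In the global case, let $\tilde\varphi=1$. The rapid decay of the kernel of $P_N$ gives, for every $m$,
\begin{equation}\label{pseudo}
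\|\varphi P_Nv\|_2\le C\|P_N(\tilde\varphi v)\|_2+C_mN^{-m}\|v\|_2 .
\end{equation}
On $\{Z\not\equiv0\}$, there is a $\varphi$ in a fixed countable family such that $\varphi Z(t)\ne0$ on an interval of times. By Fubini's theorem, a.s.\ the series in (\ref{div}) diverges for almost every $t$ in this interval.

For (a), take $\lambda_N=1$. If $I\in L^2([0,T];\HH^\alpha)$, then (\ref{pseudo}) shows that the series is integrable in $t$, a contradiction.

For (b), choose distinct $N_j$ with $w_{N_j}\ge2^j$, and set $\lambda_N=\sum_j2^{-j}\min(N/N_j,N_j/N)^\ve$. This sequence has the required properties, and $\sum\lambda_N<\infty$. If $I\in C^\theta([0,T];\HH^{\alpha-k\theta})$, then (\ref{pseudo}) gives $\sup_N\|\Delta_N(t)\|_2<\infty$. The series then converges, again a contradiction.
\end{proof}

\section{Regularity of the solution of the spde}

Let $(v_0,\tilde v_0)\in L^2\times H^{-k}$ be deterministic. The mild form of (\ref{spde}) is $u=u^0+I+J$, where $I$ is defined with $Z=\sigma(u)$, and
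\[
u^0(t)=G'(t)v_0+G(t)\tilde v_0,\qquad J(t)=\int_0^tG(t-s)b(u(s))\,ds .
\]
Picard iteration yields a unique solution, and $\sup_tE\|u(t)\|_2^q<\infty$ for all $q<\infty$; see \cite[Theorem 9]{DM} and \cite[Section 4]{DS}. The same bounds hold uniformly for the iterates.

Let $\bar u$ solve the deterministic equation obtained by deleting the noise term. We call the noise \emph{active} if $\sigma(\bar u)\not\equiv0$ on $[0,T]$. This is the case, for instance, if $\sigma(v_0)\ne0$ in $L^2$. If the noise is not active, then $u=\bar u$ by uniqueness. If it is active, then $\sigma(u)\not\equiv0$ a.s. Indeed, on the event $\{\sigma(u)\equiv0\}$ we have $I=0$, and hence $u=\bar u$.

\begin{theorem}\label{main}
Let $d\ge1$, $k>0$, $\alpha\in\,]0,k[$ and $\theta\in\,]0,1[$. Let $\sigma,b$ be Lipschitz functions vanishing at $0$. Assume that the noise is active and that $(v_0,\tilde v_0)\in H^\alpha\times H^{\alpha-k}$.
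\begin{itemize}
\item[(a)] The event $\{u\in C([0,T];H^\alpha)\}$ has probability one if $(D_\alpha)$ holds, and zero otherwise.
\item[(b)] The event $\{u\in C^\theta([0,T];H^{\alpha-k\theta})\}$ has probability one if $(D'_\alpha)$ holds, and zero otherwise.
\end{itemize}
If $(v_0,\tilde v_0)\in H^{\alpha+\kappa}\times H^{\alpha+\kappa-k}$, then (a) and (b) also hold with $H^{\alpha+\kappa}_\loc$ and $H^{\alpha+\kappa-k\theta}_\loc$ in place of $H^\alpha$ and $H^{\alpha-k\theta}$. Whenever the probability is one, the corresponding norms have moments of all orders.
\end{theorem}

\begin{proof}
Let $\ve_0=\frac12\min(1,k-1)$ if $k>1$, and $\ve_0=k$ otherwise. We first arrange that
\begin{equation}\label{near}
(D_a)\text{ holds for some }a\in[0,\alpha]\text{ with }a>\alpha-\ve_0 .
\end{equation}
Under $(D'_\alpha)$, condition $(D_a)$ holds for every $a<\alpha$, and we can take $a>0$. For the negative assertions, let $\alpha^*=\sup\{a\in[0,k[\,:(D_a)\text{ holds}\}$. If $\alpha>\alpha^*+\ve_0/2$, replace $\alpha$ by $\alpha^*+\ve_0/2$. Both conditions fail at this value, and the events in question only become larger. So we may assume (\ref{near}).

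Clearly $u^0\in\XX^{\alpha+\nu}$ and $J\in\XX^k$. By Proposition \ref{group}, $u\in\XX^a$. By (\ref{interp}), $\sigma(u)$ and $b(u)$ then belong to $C^{a/k}([0,T];L^2)$. All these norms have moments of all orders.

Mollifying in time at scale $N^{-k}$, write $b(u)=b_1+b_2$, where
\[
|b_1|_0\le C|b(u)|_0,\qquad N^{-k}|\partial_tb_1|_0+|b_2|_0\le CN^{-a}|b(u)|_{a/k}.
\]
In $P_NJ$, $N\ge2$, we bound the contribution of $b_2$ directly, and integrate that of $b_1$ by parts in time. This gives
\[
\|P_NJ(t)\|_2+N^{-k}\|P_N\partial_tJ(t)\|_2\le CN^{-k-a}|b(u)|_{a/k}.
\]
Since $k+a>\alpha+\kappa$, we have $J\in\XX^{\alpha+\kappa}$. In view of (\ref{interp}), it remains to prove the assertions for $I$ in place of $u$.

If $a>k/2$, choose $\vt\in\,]1/2,a/k[$. If $a\le k/2$, then $\vt=0$ is admissible, because for $k>1$ we have $2\alpha<k+2\ve_0=\min(k+1,2k-1)$. Theorem \ref{lower} now gives the negative assertions.

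For the positive ones, we have $a>0$. Since $\sigma$ is Lipschitz, $\|\sigma(u)\|_{H^{a\wedge1}}\le C\|u\|_{H^{a\wedge1}}$. Interpolating with $C^{a/k}([0,T];L^2)$, we get $Z\in C^\vt([0,T];H^{a'})$ for some $a'>0$, with moments of all orders. Theorem \ref{upper} applies.
\end{proof}

\begin{remark}
Under the hypotheses and in the notation of \cite[Theorem 6]{DS}, we obtain the H\"older exponent $\min(1-\eta,\delta,1-\gamma)$ itself. That theorem gives the exponents strictly below $\min(\frac12,1-\eta,\delta,1-\gamma)$.
\end{remark}

\begin{example}\label{riesz}
Let $\Gamma(dx)=|x|^{-\beta}dx$ with $0<\beta<\min(d,2k)$. Then $\mu(d\eta)=c|\eta|^{\beta-d}d\eta$ and $\alpha^*=k-\beta/2$. Condition $(D_{\alpha^*})$ fails, while $(D'_{\alpha^*})$ holds. For smooth data and $0\le a<\alpha^*$, the solution is therefore H\"older continuous in $H^a$ with the critical exponent $1-(\beta+2a)/(2k)$, without a logarithmic correction. This is the value left undecided in \cite[Theorem 4]{DS}. The critical local Sobolev index is $\gamma^*=\alpha^*+\kappa$.
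\end{example}

We end with pointwise regularity in the setting of this example. For $\gamma\ge0$, let $\mathcal C^\gamma$ be the usual H\"older space of bounded functions on $\R^d$.

\begin{theorem}\label{point}
Let $\Gamma$ be as in Example \ref{riesz}, and let $v_0,\tilde v_0\in\bigcap_sH^s$. Consider the following two situations.
\begin{itemize}
\item[(a)] $\sigma$ and $b$ are Lipschitz, and $d<2k$. Set $\gamma_0=\min(\gamma^*,\,k-d/2+(1\wedge\alpha^*))$.
\item[(b)] $\sigma$ and $b$ have bounded derivatives of every positive order, and $d<\max(2k,3k-1)$. Set $\gamma_0=\gamma^*$.
\end{itemize}
Let $\gamma\ge0$ and $\theta\in[0,1[$. If $\gamma+k\theta<\gamma_0$, then $u\in C^\theta([0,T];\mathcal C^\gamma)$ a.s. If the noise is active and $\gamma+k\theta>\gamma^*$, then a.s.\ $u\notin C^\theta([0,T];\mathcal C^\gamma_\loc)$.
\end{theorem}

If $d\le k+1$ in (a), then $\gamma_0\wedge1=\gamma^*\wedge1$. In that range the spatial H\"older exponent, in the usual sense, is thus exact for all Lipschitz coefficients.

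\begin{proof}
For the last assertion, choose $\alpha\in\,]\alpha^*,k[$ with $\alpha+\kappa-k\theta<\gamma$. Then $\mathcal C^\gamma_\loc\subset H_\loc^{\alpha+\kappa-k\theta}$, and Theorem \ref{main} applies.

Let $\|\cdot\|_{p,q}$ be the norm of $L^q(\Omega;L^p(\R^d))$. We write $\|v_N\|_p=\OO(N^{-s})$ if $\sup_t\|v_N(t)\|_{p,q}\le C_{q,\ve}N^{-s+\ve}$ for all $q<\infty$ and $\ve>0$. We already know that $\|P_Nu\|_2=\OO(N^{-\alpha^*})$. It suffices to prove that
\begin{equation}\label{goal}
\|P_Nu\|_\infty=\OO(N^{-\gamma_0}),\qquad\|N^{-k}P_N\partial_tu\|_\infty=\OO(N^{-\gamma_0}).
\end{equation}
Indeed, take $\theta'\in\,]\theta,1[$ with $\gamma+k\theta'<\gamma_0$. Summation over $N$ bounds $u(t+h)-u(t)$ by $C_qh^{\theta'}$ in $L^q(\Omega;\mathcal C^\gamma)$, and Kolmogorov's criterion applies.

We prove the first estimate in (\ref{goal}). The second follows from the same inequalities, with $N^{-k}G'$ in place of $G$. By Bernstein's inequality, $\|P_Nv\|_\infty\le CN^{d/p}\|P_Nv\|_p$, so we may work with large finite $p$ and large $N$.

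\emph{Step 1: basic inequalities.} Put $v^N=v-\phi(32D/N)v$, so that $v-v^N$ has its spectrum in $B_{N/16}$. Let $K_\tau$ be the convolution kernel of $m(D)P_NG(\tau)$, where $m$ is deterministic and $|m|\le1$. For $p,q\in[2,\infty[$, Burkholder's inequality in $L^p$ \cite[Section 2]{NVW} and Minkowski's inequality give
\[
\|m(D)P_NI(t)\|_{p,q}^2\le C\int_0^t\Big\|\Big(\int|K_{t-s}*(e_\eta Z(s))|^2\mu(d\eta)\Big)^{1/2}\Big\|_{p,q}^2ds .
\]
By Plancherel's theorem, for $R>0$,
\begin{equation}\label{white}
\int_{|\eta|>R}|K_\tau*(e_\eta v)|^2\,\mu(d\eta)\le CR^{\beta-d}\,|K_\tau|^2*|v|^2 .
\end{equation}
We use this with $R=1$ for $v=Z^N$. For $v=Z-Z^N$, only $|\eta|>N/8$ contributes. Let $\ell,r\in[2,p]$ satisfy $1/\ell+1/r=1/2+1/p$. Young's inequality yields
\begin{equation}\label{Lp}
\|m(D)P_N(u-u^0)(t)\|_{p,q}\le C\Lambda_\ell\sup_s\big(N^{(\beta-d)/2}\|Z(s)\|_{r,q}+\|Z^N(s)\|_{r,q}\big)+C\mathcal E,
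\end{equation}
where
\[
\Lambda_\ell^2=\int_0^T\|K_\tau\|_\ell^2d\tau,\qquad
\mathcal E^2=\sum_{f\in\{\sigma,b\}}\sup_{|\eta|\le1}\int_0^t\|K_{t-s}*(e_\eta f(u(s)))\|_{p,q}^2ds .
\]

We always have $\Lambda_2\le CN^{d/2-k}$. If $m=1$ and $k>1$, we can do better, since the Hessian of $\omega$ is non-degenerate. Stationary phase gives $\|K_\tau\|_\infty\le CN^{d-k}(1+\tau N^k)^{-d/2}$, and interpolation with $L^2$ gives
\[
\|K_\tau\|_\ell\le CN^{d/2-k}(N^{-1}+\tau N^{k-1})^{-d(1/2-1/\ell)}.
\]
Let $p_1=2d/(d-1)\in\,]2,\infty]$. When $m=1$, we choose $\ell=p\wedge p_1$ if $k>1$, and $\ell=2$ if $k\le1$. Then
\begin{equation}\label{Lam}
\Lambda_\ell\le C_\ve N^{d/2-k-\kappa+\ve},
\end{equation}
for all $p\ge p_1$ if $d\ge2$, and for all $p\ge p(\ve)$ if $d=1$.

In $\mathcal E$, we may replace $f(u)$ by $f(u)^N$. Bernstein's inequality gives
\begin{equation}\label{E1}
\mathcal E\le CN^{d(1/2-1/p)-k}\sup_{s,f}\|f(u(s))^N\|_{2,q}.
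\end{equation}

In situation (b), with $m=1$, we also use a finer bound on $\mathcal E$. Write $f(z)=f'(0)z+z\tilde f(z)$. The function $\tilde f$ vanishes at $0$ and is bounded together with all its derivatives. For $|\eta|\le1$, the product $(v-v^N)(w-w^N)$ does not contribute to $K_\tau*(e_\eta vw)$. Hence, by the inequalities of Young and H\"older,
\begin{equation}\label{E2}
\|K_\tau*(e_\eta vw)\|_p\le C\|K_\tau\|_\ell\big(\|v^N\|_r\|w\|_2+\|v\|_2\|w^N\|_r\big).
\end{equation}
This will be applied to $v=u$, $w=\tilde f(u)$.

For the linear term, $e_{-\eta}K_\tau*(e_\eta u)$ is a sum of terms $CN^{-k}\tilde m(D)P_{N'}u$, with $\tilde m$ deterministic, $|\tilde m|\le1$ and $N/16\le N'\le16N$. We apply (\ref{Lp}) to each of these, with $\ell=2$ and with (\ref{E1}). The contribution of $f'(0)u$ to $\mathcal E$ is thus at most
\begin{equation}\label{E3}
C\sup_{s,f,N'}\Big[N^{-k-\alpha^*}\big(1+\|Z(s)\|_{p,q}\big)+N^{d/2-2k}\big(\|Z^{N'}(s)\|_{p,q}+\|f(u(s))^{N'}\|_{2,q}\big)\Big].
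\end{equation}

\emph{Step 2: boundedness.} Let $\gamma_1=k-d/2$ in (a), and $\gamma_1=k+\kappa-d/2$ in (b). In both situations $\gamma_1>0$. For large $p$, set $y=\sup_s\|u(s)\|_{p,q}$. Then
\begin{equation}\label{apriori}
\sup_t\|P_Nu(t)\|_{p,q}\le CN^{-\gamma_1/2}(1+y).
\end{equation}
In (a), this follows from (\ref{Lp})--(\ref{E1}) and the inequality $\|\cdot\|_r\le\|\cdot\|_2+\|\cdot\|_p$. In (b), we use (\ref{E3}) for the linear part of $\mathcal E$. For the other part, $|z\tilde f(z)|\le C\min(|z|,z^2)$. So $u\tilde f(u)$ is bounded in $L^q(\Omega;L^1\cap L^2)$, and contributes at most $C\Lambda_\ell$ by Young's inequality.

The same computation applies to the Picard iterates. Let $y_n$ be the corresponding quantities, with $y_{-1}=0$. We sum over $N\ge N_0$, with $N_0$ large, and control the lower frequencies by the $L^2$ bounds. This gives $y_{n+1}\le C+(y_n+y_{n-1})/4$. Hence $y<\infty$ by Fatou's lemma, and (\ref{apriori}) shows that $\|P_Nu\|_\infty=\OO(N^{-\gamma_1/2})$.

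\emph{Step 3: situation (a), and situation (b) for $d\le2$.} We recall the composition estimate \cite[Section 5.3]{RS}. If $f(0)=0$ and $f$ has bounded derivatives of every positive order, then, for $s>0$ and $2\le r<\infty$,
\begin{equation}\label{moser}
\|f(v)\|_{B^s_{r,\infty}}\le C(1+\|v\|_\infty)^C\|v\|_{B^s_{r,\infty}},
\end{equation}
where $\|v\|_{B^s_{r,\infty}}=\sup_NN^s\|P_Nv\|_r$. For $s<1$, it is enough that $f$ be Lipschitz.

Let $s_0=1\wedge\alpha^*$ in (a) and $s_0=\alpha^*$ in (b). Suppose that $\|P_Nu\|_\infty=\OO(N^{-s})$ for some $s\in\,]0,s_0]$. Interpolation with $L^2$ and (\ref{moser}) give $\|f(u)^N\|_r=\OO(N^{-s})$ for $f\in\{\sigma,b\}$ and all finite $r\ge2$. By (\ref{Lp})--(\ref{E1}), the exponent $s$ improves to $\min(\gamma^*,k-d/2+s)$. In the cases considered here, $k-d/2>0$. Finitely many iterations therefore lead to the exponent $\min(\gamma^*,k-d/2+s_0)$. This proves (a). It also proves (b) for $d\le2$, since then $k-d/2\ge\kappa$.

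\emph{Step 4: situation (b) for $d\ge3$.} Here $k>1$. Suppose that, for some $s\in\,]0,\gamma^*]$,
\begin{equation}\label{ind}
\|P_Nu\|_{p_1}=\OO(N^{-s}),\qquad\|P_Nu\|_\infty=\OO(N^{-s}).
\end{equation}
This holds for small $s$, by Step 2 and interpolation with $L^2$. Let $f$ be the identity or one of $\sigma,b,\tilde\sigma,\tilde b$. By (\ref{moser}), $\|f(u)^N\|_r=\OO(N^{-s})$ for finite $r\ge p_1$, and $\|f(u)^N\|_2=\OO(N^{-\alpha^*})$.

For large $p$, we have $\ell=p_1$, and $r$ is close to $2d>p_1$. By (\ref{Lp}), (\ref{Lam}), (\ref{E2}) and (\ref{E3}), the second estimate in (\ref{ind}) holds with the exponent
\[
\min\big(\gamma^*,\ \gamma_1+s,\ k+\alpha^*,\ 2k-d/2+(s\wedge\alpha^*)\big)=\min(\gamma^*,\gamma_1+s).
\]
The equality holds because $k>\kappa$ and $2k-d/2\ge\max(\gamma_1,\kappa)$.

Now take $p=\ell=p_1$ and $r=2$. The first term on the right of (\ref{Lp}) has exponent $\gamma^*$. By (\ref{E1}), $\mathcal E$ has exponent $k-\frac12+\alpha^*\ge\gamma^*$. We estimate the contribution of $Z^N$ on $\{|\eta|>1\}$ differently. By (\ref{white}), the region $|\eta|>N$ gives exponent $\alpha^*+s$. For dyadic $R\in[2,N]$, consider the linear map
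\[
v\longmapsto\big(K_\tau*(e_\eta v)\big)_{R/2<|\eta|\le R}
\]
from $L^p(\R^d)$ to $L^p(\R^d;L^2(\mu))$. Its norm is at most $CN^{-k}R^{\beta/2}$ for $p=2$. By (\ref{white}), it is at most $CN^{-k}R^{\beta/2}(N/R)^{d/2}$ for $p=\infty$. Since $1-2/p_1=1/d$, interpolation bounds its norm for $p=p_1$ by
\[
CN^{-k}R^{\beta/2}(N/R)^{1/2}\le CN^{-\gamma_2},\qquad\gamma_2=\min(\alpha^*,k-\tfrac12)>0 .
\]
There are $O(\log N)$ values of $R$. So the first estimate in (\ref{ind}) holds with the exponent $\min(\gamma^*,\gamma_2+s)$.

Thus $s$ may be replaced in (\ref{ind}) by $\min(\gamma^*,s+\gamma_1\wedge\gamma_2)$. After finitely many iterations we reach $s=\gamma^*$, which proves (\ref{goal}).
\end{proof}

\end{document}
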